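\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\k{\mathbf{k}}
\def\bZ{\mathbb{Z}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\GKdim}{GKdim}

\title{Polynomial growth in global dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A question going back to Anick asks whether a finitely presented connected graded algebra of finite global dimension $d$ and polynomial growth has the Hilbert series of a weighted polynomial ring in $d$ variables. We answer it affirmatively for all algebras of global dimension at most three that are generated in degree one, with no noetherian, Gorenstein or Koszul hypothesis, and with zero divisors allowed. In global dimension three the Hilbert series is $(1-t)^{-3}$ or $(1-t)^{-2}(1-t^2)^{-1}$, so the Gelfand--Kirillov dimension is three. We deduce that the domains among these algebras are exactly the Artin--Schelter regular ones. For domains of global dimension at most three with generators of arbitrary degrees, we show that subexponential growth forces finite presentation, and that the global dimension bounds the Gelfand--Kirillov dimension.
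\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $A=\bigoplus_{j\geq 0}A_j$ be a connected graded algebra over a field $\k$, with Hilbert series
\[
H_A(t)=\sum_{j\geq 0}(\dim A_j)\,t^j .
\]
Two numbers compete for the title of dimension of $A$. The \emph{global dimension} $\gldim A$ is the length of the minimal free resolution of $\k$. The \emph{Gelfand--Kirillov dimension} $\GKdim A$ is the order of polynomial growth of $A$. If $A$ is commutative and has finite global dimension $d$, then it is a weighted polynomial ring, so that
\begin{equation}\label{eq:anick}
H_A(t)=\prod_{i=1}^{d}\frac{1}{1-t^{e_i}}
\end{equation}
for some positive integers $e_i$, and the two dimensions agree. Anick found the same behaviour in a class of algebras that are far from commutative.

\begin{thm}[\cite{Anick}]\label{thm:anick}
A finitely generated graded monomial algebra of finite global dimension $d$ and polynomial growth has a Hilbert series of the form \eqref{eq:anick}.
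\end{thm}

\emph{Anick's question} is whether \eqref{eq:anick} holds for every finitely presented connected graded algebra of global dimension $d$ and polynomial growth. See \cite{GI,GF} for further work on the monomial side, and \cite{PP} for related questions on quadratic algebras. The weaker equality $\GKdim A=\gldim A$ is also one of the basic questions on regular algebras in the sense of Artin and Schelter \cite{AS}; its version for quivers is studied in \cite{RR,GR}.

Recall that $A$ is \emph{Artin--Schelter regular} of dimension $d$ if it has global dimension $d$, polynomial growth, and satisfies the Gorenstein condition: $\Ext^i_A(\k,A)$ vanishes for $i\neq d$ and is one-dimensional for $i=d$. In dimension three these algebras are well understood.

\begin{thm}[\cite{AS,ATV1,ATV2}]\label{thm:ATV}
An Artin--Schelter regular algebra of dimension three that is generated in degree one is a noetherian domain, and its Hilbert series is $(1-t)^{-3}$ or $(1-t)^{-2}(1-t^2)^{-1}$.
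\end{thm}

Stephenson \cite{Stephenson} treated generators of other degrees. In both cases the Gorenstein condition is used from the start: it makes the minimal resolution of $\k$ self-dual, so that the last term has rank one and the degrees of the relations are dictated by those of the generators. Without it, nothing obvious bounds the number of relations, the number of syzygies between them, or their degrees. Stephenson and Zhang \cite{SZ3} studied global dimension three under a noetherian hypothesis instead, and proved regularity for quadratic algebras. In global dimension four, Rogalski and Sierra \cite{RS} constructed noetherian domains with Hilbert series $(1-t)^{-4}$ that are not Gorenstein.

\subsection{Hilbert series}
Our main result answers Anick's question up to dimension three for algebras generated in degree one. We say that $A$ has \emph{subexponential growth} if $H_A(t)$ converges for $0<t<1$.

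\begin{thm}[see Theorem~\ref{thm:main}]\label{thm:intro-main}
Let $A\neq\k$ be a finitely presented connected graded algebra generated in degree one. If $A$ has subexponential growth and global dimension at most three, then it falls into one of the following cases.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
$\gldim A$ & $\dim A_1$ & $1/H_A(t)$ & $\GKdim A$\\
\hline
$1$ & $1$ & $1-t$ & $1$\\
$2$ & $2$ & $(1-t)^2$ & $2$\\
$3$ & $3$ & $(1-t)^3$ & $3$\\
$3$ & $2$ & $(1-t)^2(1-t^2)$ & $3$
\end{tabular}
\end{center}
In particular, \eqref{eq:anick} holds and $\GKdim A=\gldim A$.
\end{thm}

No bound on the degrees of the relations is assumed, and the algebras in question may be neither noetherian nor semiprime (Example~\ref{eg:monomial}). As a consequence, a finitely presented algebra of global dimension three generated in degree one has exponential growth as soon as $\dim A_1\geq4$.

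\subsection{Domains}
For domains, the Gorenstein condition in Theorem~\ref{thm:ATV} turns out to be automatic.

\begin{thm}[see Theorem~\ref{thm:domain}]\label{thm:intro-domain}
Let $A$ be a connected graded algebra of global dimension three and subexponential growth, generated in degree one. Then $A$ is a domain if and only if it is Artin--Schelter regular. In that case $A$ is noetherian.
\end{thm}

By \cite{RS}, the same statement is false in global dimension four. For generators of arbitrary degrees we obtain less.

\begin{thm}[see Theorem~\ref{thm:weighted}]\label{thm:intro-weighted}
A connected graded domain $A$ of subexponential growth and global dimension at most three is finitely presented and satisfies $\GKdim A\leq \gldim A$.
\end{thm}

We do not prove \eqref{eq:anick} for generators of unequal degrees, and we make no claim in global dimension four or more.

\subsection{The method}
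Suppose that $A$ is as in Theorem~\ref{thm:intro-main}, with at least two generators, and write
\[
\frac{1}{(1-t)^2H_A(t)}=1+s_1t+s_2t^2+\cdots,\qquad s_i\in\bZ .
\]
The theorem follows quickly from the inequalities $s_i\leq0$. To prove them we resolve the truncations $A_{\geq j}$ rather than $\k$, and average over $j$. The first syzygy module of $A_{\geq j}$ has projective dimension at most one, which imposes inequalities on its Hilbert series. Their average is $s_i\leq 1$. We then show that the linear syzygies have positive rank on average, which makes the inequality strict. Since $s_i$ is an integer, this is enough.

Two of the tools are standard. Measuring the rank of a module by comparing its growth with that of the algebra is familiar from \cite{SZ} and \cite{Elek}. The inequalities for a resolution of length one are the ones behind Castelnuovo functions of points in the plane; see \cite{DV} for their use over three-dimensional regular algebras.

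\medskip
\noindent\textbf{Convention:} $\k$ is an arbitrary field. Algebras satisfy $A_0=\k$ and $\dim A_j<\infty$ for all $j$, and $A_+=A_{\geq1}$. Modules are graded right modules, bounded below and finite-dimensional in each degree, and $M(j)_i=M_{i+j}$. Such modules have minimal free resolutions, and $\pd M\leq\gldim A=\pd\k$. An algebra $A\neq\k$ of finite global dimension is infinite-dimensional, since the last map in the minimal resolution of $\k$ is injective and kills the socle.

\section{Asymptotic rank}\label{sec:rank}
In this section $A$ is infinite-dimensional and has subexponential growth. We write $H=H_A$ and $h_j=\dim A_j$. Thus $H(t)$ is finite on $(0,1)$ and tends to infinity as $t\to1$.

\subsection{Basic notions}
Fix an ultrafilter $\omega$ on $(0,1)$ that converges to $1$.

\begin{defn}[Asymptotic rank]
Let $X$ be a graded vector space which is a subquotient of a finite direct sum of shifts of $A$. We put
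\[
q_X(t)=\frac{H_X(t)}{H(t)},\qquad \rk X=\lim_{\omega}q_X(t)\in[0,\infty).
\]
We regard $q_X$ both as a formal Laurent series and as a function on $(0,1)$.
\end{defn}

The definition applies to finitely generated left and right modules and to their submodules.

\begin{rmk}\label{rmk:rank}
The following properties are immediate.
\begin{enumerate}[label=(\roman*)]
\item The rank is additive on exact sequences and invariant under shifts. Hence it is monotone, and $\rk(X+Y)\leq\rk X+\rk Y$.
\item It is the usual rank on finitely generated free modules, and it vanishes on finite-dimensional spaces.
\item If $A$ is a domain, every nonzero submodule of a finitely generated free module has rank at least one. In particular, two nonzero graded right ideals intersect nontrivially, and likewise on the left. So $A$ has a graded quotient ring $Q$, in which every nonzero homogeneous element is invertible.
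\end{enumerate}
\end{rmk}

\subsection{Resolutions of length one}
For a submodule $K$ of a finitely generated free module, define integers $\rho_K(i)$ and $b_K(i)$ by
\[
\frac{q_K(t)}{1-t}=\sum_i\rho_K(i)\,t^i,\qquad b_K(i)=\dim (K/KA_+)_i .
\]
So $b_K(i)$ is the number of minimal generators of $K$ in degree $i$.

\begin{lemma}[Rank inequalities]\label{lem:major}
Assume that $\pd K\leq 1$. Then for every $i$,
\begin{enumerate}[label=(\roman*)]
\item $\rho_K(i)\geq\rk(K_{\leq i}A)$;
\item $\rho_K(i)-b_K(i)\geq\rk(K_{<i}A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\to F_1\to F_0\to K\to0$ be the minimal resolution. For a free module $F$, let $F^{\leq i}$ and $F^{<i}$ be the summands generated in degrees $\leq i$ and $<i$. These are finitely generated. Comparing Hilbert series gives
\[
\rho_K(i)=\rk F_0^{\leq i}-\rk F_1^{\leq i},\qquad \rho_K(i)-b_K(i)=\rk F_0^{<i}-\rk F_1^{\leq i}.
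\]
By minimality, $F_1^{\leq i}$ is a submodule of $F_0^{<i}$. It remains to note that $K_{\leq i}A$ is a quotient of $F_0^{\leq i}/F_1^{\leq i}$, and that $K_{<i}A$ is a quotient of $F_0^{<i}/F_1^{\leq i}$.
\end{proof}

\subsection{Negligible generators}
For the rest of this section, assume that $A$ is generated by $V=A_1$, and let $n=\dim V$. By subadditivity,
\[
V_0=\{v\in V\mid \rk(vA)=0\}
\]
is a linear subspace of $V$. It is a proper subspace, because $\rk(VA)=\rk A_+=1$.

\begin{lemma}[Gap]\label{lem:gap}
There is $\epsilon>0$ such that $\rk(vA)\geq\epsilon$ for all $v\in V\setminus V_0$.
\end{lemma}

\begin{proof}
For $\eta>0$, let $W_\eta$ be the span of the vectors $v$ with $\rk(vA)<\eta$. These subspaces decrease with $\eta$, so there is $\epsilon>0$ such that $W_\eta=W_\epsilon$ for all $\eta\leq\epsilon$. For each such $\eta$, the space $W_\epsilon$ has a basis of vectors $v$ with $\rk(vA)<\eta$, whence $\rk(W_\epsilon A)<n\eta$. Therefore $W_\epsilon\subset V_0$.
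\end{proof}

\begin{lemma}[Linear submodules]\label{lem:linear}
Let $E$ be a finite-dimensional vector space and $L\subset E\otimes V$ a subspace. Let $\bar L$ be the image of $L$ in $E\otimes(V/V_0)$. Then the submodule $LA\subset E\otimes A$ satisfies
\[
\rk(LA)\geq\frac{\epsilon}{n}\dim\bar L .
\]
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_N$ of $E$, and let $E^m$ be the span of $e_m,\dots,e_N$. The subspaces $E^m\otimes(V/V_0)$ induce a filtration on $\bar L$. Its graded pieces have dimension at most $n$, so at least $(\dim \bar L)/n$ of them are nonzero.

Put $U=LA+E\otimes V_0A$. Then $\rk U=\rk(LA)$. If the $m$-th graded piece of $\bar L$ is nonzero, then $U$ contains an element of $e_m\otimes v+E^{m+1}\otimes V$ for some $v\in V\setminus V_0$. Hence
\[
\bigl(U\cap (E^m\otimes A)\bigr)\big/\bigl(U\cap (E^{m+1}\otimes A)\bigr)
\]
contains a copy of $vA$, and has rank at least $\epsilon$. We conclude by summing over $m$.
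\end{proof}

\section{Syzygies of truncations}\label{sec:trunc}
In this section $A$ is generated by $V=A_1$ with $n=\dim V\geq2$, has subexponential growth, and has global dimension at most three. We keep the notation of Section~\ref{sec:rank}.

For $j\geq1$, define $K^j$ by the exact sequence
\begin{equation}\label{eq:Kj}
0\to K^j\to A_j\otimes A\to A_{\geq j}(j)\to0,
\end{equation}
where the vector space $A_j$ is placed in degree zero. Up to a shift, $K^j$ is a second syzygy of $A/A_{\geq j}$. Hence
\[
\pd K^j\leq1 .
\]
The degree one part of $K^j$ is the space of \emph{linear syzygies}
\[
L_j=\ker(A_j\otimes V\to A_{j+1}).
\]
Let $\bar L_j$ be its image in $A_j\otimes(V/V_0)$. We collect these spaces into
\[
L=\bigoplus_jL_j=\ker(A\otimes V\to A),\qquad \bar L=\bigoplus_j\bar L_j .
\]
Note that $\rk L=n-1$.

\subsection{Linear syzygies are not negligible}
The following proposition is the only place in the proof of Theorem~\ref{thm:intro-main} where finite presentation is used.

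\begin{prop}\label{prop:positive}
If $A$ is finitely presented, or if $A$ is a domain, then $\rk\bar L>0$.
\end{prop}

\begin{proof}
If $A$ is a domain, then $V_0=0$ and $\rk\bar L=n-1>0$. Suppose that $A$ is finitely presented and that $\rk \bar L=0$.

\smallskip
\emph{Step 1: an ideal whose elements are negligible on both sides.}
The kernel of $L\to\bar L$ is $L\cap(A\otimes V_0)$, so this space has rank $n-1$. The exact sequence
\[
0\to L\cap(A\otimes V_0)\to A\otimes V_0\to AV_0\to0
\]
gives $\dim V_0=n-1+\rk(AV_0)$. As $V_0\neq V$, we get $\dim V_0=n-1$ and $\rk(AV_0)=0$.

Let $J=AV_0A$, a nonzero ideal. A homogeneous element $w\in J$ is a finite sum of products $uvu'$ with $v\in V_0$ and $u,u'$ homogeneous. Therefore
\begin{equation}\label{eq:small}
\rk(wA)=\rk(Aw)=0 .
\end{equation}
The algebra $A/J$ is generated by one element $x$ of degree one. If $x^m=0$ in $A/J$, then $A_m\subset J$, and $A_{\geq m}=A_mA$ has rank zero, which is absurd. So $A/J=\k[x]$.

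\smallskip
\emph{Step 2: we have $\rk J=0$.}
Let $D$ bound the degrees of the defining relations of $A$. Then $K^j$ is generated in degrees $\leq D$ for every $j$. Indeed, it is generated by the occurrences of a relation that straddle the tensor sign in $A_j\otimes A$.

Fix $j$ and put $M=A_{\geq j}(j)$. The image of $K^j$ in $A_j\otimes \k[x]$ has the form $\bigoplus_iN_i\otimes x^i$, for an increasing sequence of subspaces $N_i\subset A_j$ with $N_i=N_D$ for $i\geq D$. Let $E=A_j/N_D$. Then
\[
\dim E=\dim(M/MJ)_D=h_{j+D}-\dim(A_jJ_D).
\]
The projection $A_j\otimes A\to E\otimes A$ sends $K^j$ into $E\otimes J$. The image is finitely generated, so it has rank zero by \eqref{eq:small}. Thus $M$ has a quotient of rank $\dim E$. Since $\rk M=1$, we obtain
\[
h_{j+D}-\dim(A_jJ_D)\leq1\qquad\text{for all }j\geq1.
\]
Multiply by $t^j$, sum over $j$, divide by $H(t)$ and pass to the limit along $\omega$. This gives
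\[
1-\rk(AJ_D)\leq\rk\k[x]=1-\rk J .
\]
By \eqref{eq:small} we have $\rk(AJ_D)=0$. Hence $\rk J=0$, which means that
\begin{equation}\label{eq:Jzero}
\lim_\omega\,(1-t)H_J(t)=0,
\end{equation}
because $H=H_J+(1-t)^{-1}$.

\smallskip
\emph{Step 3: a contradiction.}
In the minimal resolution $0\to F_3\to F_2\to F_1\to A\to\k\to0$, the modules $F_1$ and $F_2$ are finitely generated. So is $F_3$, since each of its finitely generated free summands has rank at most $\rk F_2$. Thus $p=1/H$ is a nonconstant polynomial, and
\[
H_J=\frac{(1-t)-p}{(1-t)\,p}
\]
is a nonzero rational function of negative degree. In particular it is not a polynomial. Its coefficients satisfy a linear recurrence of order $1+\deg p$, so no $1+\deg p$ consecutive ones vanish. They are nonnegative integers, so $(1-t)H_J(t)$ stays bounded away from zero as $t\to1$. This contradicts \eqref{eq:Jzero}.
\end{proof}

\subsection{The main inequality}
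Define integers $r_i$ and $s_i$ by the identities of formal power series
\[
\frac{1}{(1-t)H(t)}=\sum_{i\geq0}r_it^i,\qquad \frac{1}{(1-t)^2H(t)}=\sum_{i\geq0}s_it^i .
\]
Thus $s_i=r_0+\dots+r_i$ and $s_0=1$.

\begin{prop}\label{prop:key}
If $A$ is finitely presented, or if $A$ is a domain, then $s_i\leq0$ for all $i\geq1$.
\end{prop}

\begin{proof}
By \eqref{eq:Kj},
\[
q_{K^j}(t)=h_j-\frac1{H(t)}\sum_{m\geq0}h_{j+m}t^m,
\]
and so
\[
\rho_{K^j}(i)=h_j-\sum_{m=0}^ir_{i-m}h_{j+m}.
\]
Fix $i\geq1$. Since $\pd K^j\leq1$, Lemma~\ref{lem:major}(i) and Lemma~\ref{lem:linear} give
\begin{equation}\label{eq:pointwise}
h_j-\sum_{m=0}^ir_{i-m}h_{j+m}\ \geq\ \rk(L_jA)\ \geq\ \frac\epsilon n\dim\bar L_j
\end{equation}
for all $j\geq1$. The constant $\epsilon$ does not depend on $j$.

For fixed $m$, the sum $\sum_{j\geq1}h_{j+m}t^j$ differs from $t^{-m}H(t)$ by a Laurent polynomial. Its quotient by $H(t)$ therefore tends to $1$ as $t\to1$. Now multiply \eqref{eq:pointwise} by $t^j$, sum over $j$, divide by $H(t)$ and pass to the limit along $\omega$. We find
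\[
1-s_i\geq\frac\epsilon n\rk\bar L .
\]
The right-hand side is positive by Proposition~\ref{prop:positive}, and $s_i$ is an integer.
\end{proof}

\section{Hilbert series}\label{sec:hilb}
We need one standard fact about quadratic relations in two variables.

\begin{lemma}[One quadratic relation]\label{lem:quad}
Let $A$ be generated in degree one and have finite global dimension, with $\dim A_1=2$ and $\dim A_2=3$. Then $A$ is a quotient of an algebra of global dimension two with Hilbert series $(1-t)^{-2}$.
\end{lemma}

\begin{proof}
Let $r$ be the quadratic relation of $A$, and let $B=\k\langle x,y\rangle/(r)$. To compute $H_B$ and $\gldim B$ we may assume that $\k$ is algebraically closed. After a change of basis, the coefficient of $x^2$ in $r$ is zero.

If $r$ is a multiple of $y^2$, then $[y|\cdots|y]$ is a cycle in the bar complex of $A$. It is not a boundary, since its internal and homological degrees are equal. Then $\Tor^A_i(\k,\k)\neq0$ for all $i$, contrary to assumption.

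Otherwise the leading word of $r$, for the lexicographic order with $x>y$, is $xy$ or $yx$. This word has no self-overlap, so $B$ has a basis of ordered monomials and global dimension two; see \cite[Chapter~4]{PP}.
\end{proof}

\begin{thm}\label{thm:main}
Let $A\neq\k$ be a connected graded algebra generated in degree one, with subexponential growth and $\gldim A\leq3$. Assume that $A$ is finitely presented or is a domain. Then one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\gldim A=1$ and $1/H_A=1-t$;
\item $\gldim A=2$ and $1/H_A=(1-t)^2$;
\item $\gldim A=3$ and $1/H_A=(1-t)^3$;
\item $\gldim A=3$ and $1/H_A=(1-t)^2(1-t^2)$.
\end{enumerate}
In every case $\GKdim A=\gldim A$.
\end{thm}

\begin{proof}
If $\dim A_1=1$, then $A=\k[x]$ because $A$ is infinite-dimensional, and we are in case (i). Assume that $\dim A_1\geq2$. By Proposition~\ref{prop:key},
\[
(1-t)^2H_A(t)=\frac{1}{1-\sum_{i\geq1}c_it^i}\qquad\text{with } c_i\in\bZ_{\geq0}.
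\]
The left-hand side has radius of convergence at least one. If $\sum_i c_i\geq2$, the right-hand side dominates, coefficient by coefficient, a series $(1-t^a-t^b)^{-1}$ with $a,b\geq1$. Such a series has radius of convergence less than one. Therefore $\sum_i c_i\leq1$, that is,
\[
1/H_A=(1-t)^2\qquad\text{or}\qquad 1/H_A=(1-t)^2(1-t^c)\quad\text{for some }c\geq1 .
\]

In the first case Lemma~\ref{lem:quad} applies. The surjection that it provides is an isomorphism, as the Hilbert series agree. This is case (ii).

In the second case, suppose that $c\geq3$. Then Lemma~\ref{lem:quad} applies again and gives $\dim A_j\leq j+1$ for all $j$, which contradicts the formula for $H_A$. So $c\in\{1,2\}$. The coefficient of $t^{c+2}$ in
\[
1/H_A=\sum_{i}(-1)^iH_{\Tor_i^A(\k,\k)}(t)
\]
is negative, while $\Tor_1^A(\k,\k)$ is concentrated in degree one. Hence $\Tor_3^A(\k,\k)\neq0$ and $\gldim A=3$.

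The Gelfand--Kirillov dimension is read off from the Hilbert series.
\end{proof}

\begin{cor}[Exponential growth]
Let $A$ be finitely presented, generated in degree one, and of global dimension three. Then $\limsup_j(\dim A_j)^{1/j}>1$ unless
\[
(\dim A_1,\dim A_2,\dim A_3)=(3,6,10)\ \text{ or }\ (2,4,6).
\]
\end{cor}

\section{Domains}\label{sec:domains}

\subsection{Generators of degree one}

\begin{thm}\label{thm:domain}
Let $A$ be a connected graded algebra of global dimension three and subexponential growth, generated in degree one. Then $A$ is a domain if and only if it is Artin--Schelter regular, and in that case it is noetherian.
\end{thm}

In view of Theorem~\ref{thm:ATV}, we only have to show that a domain $A$ as above satisfies the Gorenstein condition. Let $V=A_1$. By Theorem~\ref{thm:main},
\[
1/H_A=1-nt+nt^{\ell-1}-t^\ell,\qquad (n,\ell)=(3,3)\text{ or }(2,4).
\]
We first rule out cancellation between relations and syzygies.

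\begin{lemma}[Betti numbers]\label{lem:betti}
The algebra $A$ is defined by an $n$-dimensional space of relations $R\subset V^{\otimes(\ell-1)}$. The minimal resolution of $\k$ is
\[
0\to \k w\otimes A\to R\otimes A\to V\otimes A\to A\to\k\to0,
\]
where $w$ spans $(R\otimes V)\cap(V\otimes R)$.
\end{lemma}

\begin{proof}
Let $K=\ker(V\otimes A\to A)$. Then $\pd K\leq1$ and $q_K=nt^{\ell-1}-t^\ell$. So $K$ starts in degree $\ell-1$ with an $n$-dimensional space $R$, and $\rho_K(i)=n-1$ for $i\geq\ell$. Put $U=RA$. We claim that $\rk U>n-2$.

For $n=2$ this follows from Remark~\ref{rmk:rank}(iii). Let $n=3$ and suppose that $\rk U\leq1$. Choose a coordinate projection $V\otimes A\to A(-1)$ that is nonzero on $U$. By Remark~\ref{rmk:rank}(iii), it is injective on $U$. Its image is generated by three independent linear forms, so $U\cong A_+(-1)$ and $\dim U_3=6$. The kernel of $R\otimes V\to K_3$ then has dimension $3$. In the notation of the proof of Lemma~\ref{lem:major},
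\[
\rho_K(3)-b_K(3)=\rk F_0^{<3}-\rk F_1^{\leq3}=3-3=0 .
\]
Since $\rk U\geq1$, this contradicts Lemma~\ref{lem:major}(ii). The claim follows.

For $i\geq\ell$, Lemma~\ref{lem:major}(ii) now gives $b_K(i)\leq n-1-\rk U<1$. Hence $K=RA$. The formula for $q_K$ shows that the kernel of $R\otimes A\to K$ is free on one generator of degree $\ell$. In that degree the kernel is $(R\otimes V)\cap(V\otimes R)$.
\end{proof}

Let $V',V''\subset V$ be the smallest subspaces with $w\in R\otimes V'$ and $w\in V''\otimes R$.

\begin{lemma}[Nondegeneracy]\label{lem:nondeg}
We have $V'=V''=V$.
\end{lemma}

\begin{proof}
Write $w=\sum_{j=1}^mr_j\otimes v_j$, where the $v_j$ form a basis of $V'$ and the $r_j\in R$ are linearly independent. If $m=1$, then $r_1v_1=0$ in the free module $V\otimes A$, which is impossible over a domain. So $\dim V'\geq2$, and symmetrically $\dim V''\geq2$. This settles the case $n=2$.

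Let $n=3$. By symmetry, it suffices to exclude that $V''=\langle x,y\rangle$ is two-dimensional. Assume that it is. Then each $r_j$ lies in $V''\otimes V$. If $m=3$, then $K=RA\subset V''\otimes A$. So $xA\cap zA=0$ for any $z\in V\setminus V''$, contradicting Remark~\ref{rmk:rank}(iii). Hence $m=2$.

Write $r_j=x\otimes a_j-y\otimes b_j$. In the graded quotient ring $Q$, put $f=x^{-1}y$. This element has degree zero, it does not lie in $\k$, and $a_j=fb_j$. So $B=\langle b_1,b_2\rangle$ is two-dimensional, and $fB\subset V$. For $u_1,u_2\in V$, we have $b_1u_1+b_2u_2=0$ in $A$ if and only if $r_1u_1+r_2u_2=0$ in $V\otimes A$. By Lemma~\ref{lem:betti}, it follows that
\begin{equation}\label{eq:onesyz}
\dim\ker(B\otimes V\to A_2)=1 .
\end{equation}
The planes $B$ and $fB$ in $V$ intersect, so $B=\langle c,fc\rangle$ for some $c\in V$. Let $F=\k(f)$ be the subfield of $Q$ generated by $f$.

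Suppose first that $fB=B$. Then $F$ is a quadratic extension of $\k$, and $BV$ is a left vector space over $F$. But $\dim_\k BV=5$ by \eqref{eq:onesyz}, a contradiction.

Suppose now that $fB\neq B$, so that $V=\langle 1,f,f^2\rangle c$. Put $g=cfc^{-1}$. Write $x=P(f)c$ and $y=P_1(f)c$ with polynomials $P,P_1$. From $y=xf=P(f)gc$ we get $g\in F$. Thus $cFc^{-1}\subset F$ and $A_j\subset Fc^j$ for all $j$. Since $\dim A_j$ is unbounded, $f$ is transcendental over $\k$.

By \eqref{eq:onesyz}, there is a relation $cv+fcv'=0$ with $v,v'\in V$ nonzero. Writing $v=S(f)c$ and $v'=S_1(f)c$, it becomes $S(g)+fS_1(g)=0$. So $f\in\k(g)$. Hence $\k(f)=\k(g)$, and $g=(\alpha f+\beta)/(\gamma f+\delta)$ with $\alpha,\beta,\gamma,\delta\in\k$. Consequently
\[
A_2=\langle1,f,f^2\rangle\langle1,g,g^2\rangle c^2\subset(\gamma f+\delta)^{-2}\langle1,f,\dots,f^4\rangle c^2 .
\]
This is impossible, because $\dim A_2=6$.
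\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
Choose a basis $x_1,\dots,x_n$ of $V$, and write $w=\sum_{i,j}x_i\otimes m_{ij}\otimes x_j$ with $m_{ij}\in V^{\otimes(\ell-2)}$. By Lemma~\ref{lem:nondeg}, the elements $\sum_ix_im_{ij}$ form a basis of $R$, and so do the elements $\sum_jm_{ij}x_j$. The three maps in the resolution of Lemma~\ref{lem:betti} are therefore left multiplication by the column $(x_j)$, the matrix $(m_{ij})$ and the row $(x_i)$.

The same lemma applies to left modules. There the three maps are right multiplication by the row $(x_i)$, the matrix $(m_{ij})$ and the column $(x_j)$. So $\Hom_A(-,A)$ takes each of the two resolutions to a shift of the other. This is the Gorenstein condition.
\end{proof}

\subsection{Generators of arbitrary degrees}
In this subsection, $A\neq \k$ is a connected graded domain of subexponential growth with $\gldim A\leq3$. We do not assume that it is finitely generated.

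Call a module \emph{perfect} if it has a finite resolution by finitely generated free modules. If $M\neq0$ is perfect, then $q_M$ is an integral Laurent polynomial that is positive on $(0,1)$. So
\[
q_M(t)=(1-t)^{c(M)}u(t),\qquad e(M):=u(1)\in\bZ_{>0},
\]
for a unique Laurent polynomial $u$. If $N\neq0$ is a perfect submodule of $M$, then $q_N\leq q_M$ on $(0,1)$. Hence $c(N)\geq c(M)$, and $e(N)\leq e(M)$ in case of equality.

Let $\cS$ be the class of modules $A/I$ with $0\neq I\neq A$ and $\pd(A/I)\leq2$. It contains $A/xA$ for every nonzero homogeneous $x\in A_+$.

\begin{lemma}[Castelnuovo shape]\label{lem:shape}
Every $C\in\cS$ is perfect, and
\[
\frac{q_C(t)}{1-t}=1+t+\dots+t^{m-1}-t^m\theta(t)
\]
for some $m\geq1$ and some polynomial $\theta$ with nonnegative coefficients. In particular $c(C)\in\{1,2\}$.
\end{lemma}

\begin{proof}
Write $C=A/I$, and let $m$ be the lowest degree of $I$. Then $\pd I\leq1$, and the Hilbert series of both terms of the minimal resolution of $I$ converge on $(0,1)$. We have $\rho_I(i)=0$ for $i<m$. Lemma~\ref{lem:major} and Remark~\ref{rmk:rank}(iii) give $\rho_I(m)\geq1$, and $\rho_I(i)\geq1+b_I(i)$ for $i>m$.

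The inequality $q_I\leq1$ on $(0,1)$ reads
\[
\sum_{i\geq m}(\rho_I(i)-1)\,t^i\leq1+t+\dots+t^{m-1}.
\]
Letting $t\to1$, we see that $\rho_I(i)=1$ and $b_I(i)=0$ for large $i$. So $I$ has finitely many generators and relations, and the formula follows. The coefficients of $q_C/(1-t)$ change sign at most once. By Descartes' rule of signs, this polynomial vanishes at $t=1$ to order at most one.
\end{proof}

\begin{thm}\label{thm:weighted}
The algebra $A$ is finitely presented, and $\GKdim A\leq\gldim A$.
\end{thm}

\begin{proof}
Let $M$ be perfect with $c(M)\geq1$, and let $0\neq z\in M_j$. We first note that
\begin{equation}\label{eq:cyclic}
(zA)(j)\in\cS\qquad\text{whenever }\Tor_3^A(M,\k)_{\geq j}=0 .
\end{equation}
Indeed, the annihilator of $z$ is nonzero since $\rk M=0$. Moreover $\Tor_3^A(zA,\k)$ lives in degrees $\geq j$, and it embeds in $\Tor_3^A(M,\k)$ because $\gldim A\leq3$.

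Choose $C\in\cS$ with $c(C)$ maximal and, subject to this, with $e(C)$ minimal. We claim that there is a nonzero finite-dimensional perfect cyclic module $W$ with $c(W)\leq3$. If $C$ is finite-dimensional, take $W=C$.

Otherwise choose $0\neq z\in C_j$ with $j>\deg q_C$, and put $W=C/zA$. By \eqref{eq:cyclic} and the choice of $C$, the modules $zA$ and $C$ have the same invariants $c$ and $e$. So $W$ is a nonzero perfect module with $c(W)>c(C)$. If $W$ had nonzero elements of arbitrarily large degree, then \eqref{eq:cyclic} would produce a member $C'$ of $\cS$ with $c(C')\geq c(W)>c(C)$. Thus $W$ is finite-dimensional. By Lemma~\ref{lem:shape} and the choice of $j$, the coefficients of
\[
\frac{q_W}{1-t}=\frac{q_C}{1-t}-\frac{q_{zA}}{1-t}
\]
form four consecutive blocks with signs $+,-,-,+$, where the second and the fourth may be empty. There are at most two sign changes, so $c(W)\leq3$. This proves the claim.

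Consider the sequence $0\to W_{\geq1}\to W\to\k\to0$. If $\Tor^A_{i-1}(\k,\k)$ is finite-dimensional, then so is $\Tor^A_{i-1}(W_{\geq1},\k)$, and hence so is $\Tor^A_i(\k,\k)$. By induction $\k$ is perfect, and $A$ is finitely presented.

The series $H_A=H_W/q_W=1/q_\k$ has a pole of order $c(\k)=c(W)\leq3$ at $t=1$. Since
\[
\sum_{j\leq N}\dim A_j\leq 4\,H_A(1-1/N)=O(N^{c(\k)})\qquad(N\geq2),
\]
we get $\GKdim A\leq c(\k)\leq3$. If $\gldim A\leq2$, then $\k\in\cS$ and $c(\k)\leq2$. If $\gldim A=1$, then $A_+$ is free of rank one and $c(\k)=1$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{eg}[Algebras with zero divisors]\label{eg:monomial}
The monomial algebras
\[
\k\langle x,y,z\rangle/(xy,\,xz,\,yz)\qquad\text{and}\qquad\k\langle x,y\rangle/(x^2y,\,xy^2)
\]
have global dimension three. Their Hilbert series are those of cases (iii) and (iv) of Theorem~\ref{thm:main}. Neither is semiprime or noetherian. So the algebras covered by Theorem~\ref{thm:intro-main} form a strictly larger class than the regular ones, and the domain hypothesis is needed in Theorem~\ref{thm:domain}.
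\end{eg}

\begin{eg}[Why truncations are needed]
A resolution of the form
\[
0\to A(-3)^{10}\oplus A(-5)\to A(-2)^{10}\oplus A(-4)^5\to A(-1)^5\to A\to\k\to0
\]
would give $H_A=(1-t)^{-5}$, a series with positive coefficients and polynomial growth. The second syzygy $K$ of $\k$ would have $\rho_K(i)=10,0,5,4,4,\dots$ for $i\geq2$, and all these values are nonnegative. So these numerical tests do not exclude such an algebra. However $s_2=3$, so it does not exist, by Proposition~\ref{prop:key}.
\end{eg}

\begin{eg}[The role of the hypotheses]
Let $A=\k\langle x,y\rangle/(yx^my\mid m\geq0)$. It has the basis $\{x^i,\ x^iyx^j\}$ and the Hilbert series $(1-t)^{-2}$. Both $yA$ and $Ay$ have rank zero, and $\rk\bar L=0$. This is the configuration reached in Step~1 of the proof of Proposition~\ref{prop:positive}. The algebra is not finitely presented and has infinite global dimension.

The bound on the global dimension is essential in Proposition~\ref{prop:key}: the polynomial ring in four variables has $s_2=1$.
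\end{eg}

\end{document}
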